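\documentclass[letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}

\title{Highly nonrepetitive sequences: the sharp threshold\\ in the binary sequence game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pp}{{\rm P}}
\newcommand{\qq}{{\rm Q}}
\newcommand{\ee}{{\rm E}}
\newcommand{\mmm}{{\cal M}}
\newcommand{\ttt}{{\cal T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\flr}[1]{\lfloor #1\rfloor}
\newcommand{\clg}[1]{\lceil #1\rceil}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{q}{}

\begin{document}
\maketitle

\begin{abstract}
Pegden proved that in the $(1:t)$ binary sequence game, the first player can keep identical blocks of length $n>N_\ep$ at distance greater than $(2-\ep)^{n/(t+1)}$. We find two sharp forms of this theorem. As $\ep\to0$, the largest $c$ for which he can keep identical blocks of \emph{every} length $n$ at distance greater than $c(2-\ep)^{n/(t+1)}$ is asymptotic to $(t+1)2^{-t/(t+1)}\ep^2$, and the least possible $N_\ep$ is asymptotic to $4(t+1)\ep^{-1}\ln(1/\ep)$. For $t=0$ these are sharp forms of a theorem of Beck.
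\end{abstract}

\section{Introduction}
Thue \cite{thue} showed that three symbols suffice to write an infinite sequence in which identical blocks are never adjacent. Beck \cite{beck} showed with the Local Lemma that two symbols suffice to keep long identical blocks exponentially far apart, and Pegden \cite{pegden} showed that this can be done against an opponent.

In the \emph{$(1:t)$ binary sequence game}, two players build a 0-1 sequence from left to right. In each round Player 1 appends one digit and then Player 2 appends $t$ digits. We allow $t=0$, when Player 1 writes the whole sequence. The \emph{distance} between two blocks, which may overlap, is the difference of their starting positions. Given $t$ and $0<\ep<1$, call a sequence \emph{$(c,N)$-separated} if any two identical blocks of length $n>N$ are at distance greater than $c(2-\ep)^{n/(t+1)}$.

\begin{theorem}[Beck for $t=0$, Pegden for $t\geq1$]\label{t.old}
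For all $t$ and $\ep$ there is an $N$ such that Player 1 can force a $(1,N)$-separated sequence.
\end{theorem}

There are two natural ways to make this quantitative. Let $N_t(\ep)$ be the least such $N$. Alternatively, allow no exceptional lengths, and let $c_t(\ep)$ be the supremum of the $c$ for which Player 1 can force a $(c,0)$-separated sequence. Theorem \ref{t.old} is equivalent to the statement that $c_t(\ep)>0$ for all $\ep$. Our main result determines this constant asymptotically. Put
\[
\kappa_t=(t+1)\,2^{-t/(t+1)}.
\]

\begin{theorem}\label{t.c}
For every fixed $t\geq0$, we have $c_t(\ep)=(\kappa_t+o(1))\,\ep^2$ as $\ep\to0$.
\end{theorem}

Thus the best possible separation is $(1+o(1))\ep^2(2-\ep)^n$ in Beck's setting, and $(\sqrt2+o(1))\ep^2(2-\ep)^{n/2}$ when the players alternate. The proof shows that, to this precision, Player 2 can do no better than to play 0 on every move. We also determine $N_t(\ep)$ asymptotically.

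\begin{theorem}\label{t.N}
For every fixed $t\geq0$, we have $N_t(\ep)=(4+o(1))(t+1)\,\ep^{-1}\ln(1/\ep)$ as $\ep\to0$. More precisely,
\[
-2\ln\kappa_t-o(1)\;\leq\;\frac{\ep N_t(\ep)}{t+1}-4\ln\frac1\ep\;\leq\;2\ln\ln\frac1\ep+O(1).
\]
\end{theorem}

The strategy behind Theorem \ref{t.c} is not explicit. If we give up a constant factor, a simple strategy is available.

\begin{theorem}\label{t.explicit}
For small $\ep$, Player 1 has an explicit strategy achieving the upper bound in Theorem \ref{t.N}, and an explicit strategy forcing an $(\ep^2/40,0)$-separated sequence. For fixed rational $\ep$, each move is computed in time polynomial in the current length of the sequence.
\end{theorem}

Theorem \ref{t.old} has been revisited several times. Schroeder and Weil \cite{SW} gave a counting criterion for the existence of sequences with prescribed separation. Mourad \cite{mourad} made Beck's sequences and Pegden's strategies computable. Rosenfeld and Shen \cite{RS}, using a potential function of Miller \cite{miller}, computed Beck's sequences in polynomial time. For $t=0$, optimizing the criteria of \cite{SW} and \cite{RS} gives $c_0(\ep)\geq(\frac18-o(1))\ep^2$ and $c_0(\ep)\geq(\frac1{16}-o(1))\ep^2$ respectively, and either criterion gives the upper bound in Theorem \ref{t.N}. Theorem \ref{t.explicit} is an adaptation of Miller's method to the game, and we claim no new idea for it. In the other direction, the obstruction used in \cite{pegden,SW,RS} is the pigeonhole principle. It shows that $2-\ep$ cannot be replaced by a number larger than 2, but not that $c_t(\ep)\to0$ or $N_t(\ep)\to\infty$. As far as we know, both bounds in Theorem \ref{t.c} and the lower bound in Theorem \ref{t.N} are new for every $t$, including $t=0$.

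Throughout the paper $t$ is fixed, $\ep$ is sufficiently small, and
\[
p=t+1,\qquad \beta=2-\ep=2e^{-\eta},\qquad K=\clg{5\log_2(1/\eta)},\qquad L=\clg{\eta^{-1/2}}.
\]
Thus $\eta=\ep/2+O(\ep^2)$. The symbols $O$, $o$ and $\Theta$ refer to $\ep\to0$. They may depend on $t$ and on other constants declared fixed, and are uniform in everything else. Intervals are intervals of integers, and $x_J$ is the restriction of a sequence $x$ to an interval $J$.

\section{An easier strategy}\label{s.easy}
We first prove Theorem \ref{t.explicit}. The argument is a potential function argument in the tradition of Erd\H{o}s and Selfridge \cite{ES}, with exponential weights as in \cite{miller,RS}.

\begin{lemma}\label{l.pot}
Let $1<\lambda<2$, and let $m(1),m(2),\dots$ be positive integers such that $\sigma=\sum_d(\lambda^{m(d)}-1)^{-1}$ satisfies $(\lambda-1)\sigma\leq2-\lambda$. Then Player 1 can ensure, for all $d$ at once, that he never makes $m(d)$ consecutive moves each of which repeats the digit $d$ places before it.
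\end{lemma}

\begin{proof}
Let $r_d$ be the length of Player 1's current run of moves which repeat the digit $d$ places before them, and put
\[
\Phi=\sum_d\frac{\lambda^{r_d}-1}{\lambda^{m(d)}-1}.
\]
Only finitely many terms are nonzero. Player 1 chooses the digit which makes the new value of $\Phi$ smaller. For each $d$, at least one of his two options resets $r_d$ to 0, so the two possible new values add up to at most $\lambda\Phi+(\lambda-1)\sigma$. This is less than 2 if $\Phi<1$. Initially $\Phi=0$, and Player 2's moves do not change $\Phi$. Hence $\Phi<1$ throughout, and so $r_d<m(d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.explicit}]
Given $c$ and $M$, let $m(d)$ be the least $m\geq M$ with $d\leq c\beta^{m+1}$. A block of length $n$ contains at least $\flr{n/p}$ consecutive moves of Player 1. So the conclusion of Lemma \ref{l.pot} rules out identical blocks of length $n\geq pM$ at distance at most $c\beta^{n/p}$.

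Take a rational $\lambda=2e^{-\theta}$ with $0<\theta<\eta$. In both cases below $m(d)\geq2$ for all $d$, so $\sigma\leq\sum_{m\geq M}2c\beta^{m+1}\lambda^{-m}$. The lemma therefore applies if
\[
4c\,e^{-(\eta-\theta)M}\leq(2-\lambda)\bigl(1-e^{-(\eta-\theta)}\bigr)=(2+o(1))\,\theta(\eta-\theta).
\]
This holds for $M=0$, $c=\ep^2/40$ and $\theta\sim\eta/2$. It also holds for $c=1$, $\theta\sim\eta/\ln(1/\eta)$ and
\[
M=\left\lceil\frac{1+\ln(1/(\theta\eta))}{\eta-\theta}\right\rceil=\frac{4\ln(1/\ep)+2\ln\ln(1/\ep)+O(1)}{\ep}.
\]
To choose the $j$th digit, Player 1 compares two sums of fewer than $j$ rational numbers, each having $O_\ep(\log j)$ digits.
\end{proof}

Why is this strategy not optimal? Suppose $t=0$ and we want distances greater than $f(m)=a\beta^m$. In a uniformly random sequence, maximal runs of agreement which violate this requirement begin at a rate of about
\[
\sum_m(f(m)-f(m-1))\,2^{-m-1}\approx\frac a{4\eta}
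\]
per position. Heuristically this is the entropy per digit that it costs to avoid them. A sequence with $a\beta^m$ different blocks of length $m$ can afford to lose only $\eta$, which suggests the threshold $a=4\eta^2\approx\ep^2$. Lemma \ref{l.pot}, however, charges $\lambda^{-m}$ rather than $2^{-m}$ for a block of length $m$, because it treats the earlier blocks as though an adversary had chosen them. As a result it cannot pass $a\approx\ep^2/4$. We will instead use the randomness of the earlier blocks.

\section{Entropy and side information}\label{s.ent}
Entropies are in natural units; see \cite{CT} for the standard facts we use. For a random word $U\in\{0,1\}^k$ and a random variable $Z$, define the \emph{deficiency}
\[
\Delta(U\mid Z)=k\ln2-H(U\mid Z)\geq0.
\]
For a function $g$ on $\{0,1\}^k$, write $\bar g$ for its average. Both of the following lemmas are routine.

\begin{lemma}\label{l.test}
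Let $\Delta=\Delta(U\mid Z)$.
\begin{enumerate}
\item[(a)] If $g:\{0,1\}^k\to[-1,1]$ is determined by $Z$, then $\abs{\ee(g(U)-\bar g)}\leq\sqrt{2\Delta}$.
\item[(b)] If $S\subseteq\{0,1\}^k$ is determined by $Z$ and always has at most $\alpha2^k$ elements, where $0<\alpha<1$, then $\pp(U\in S)\leq(\Delta+\ln2)/\ln(1/\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The deficiency is the expected relative entropy of the conditional law of $U$ with respect to the uniform law. So (a) follows from Pinsker's inequality and concavity of the square root. For (b), revealing first whether $U\in S$ gives $H(U\mid Z)\leq\ln2+k\ln2-\pp(U\in S)\ln(1/\alpha)$.
\end{proof}

The next lemma says that a sequence of nearly full entropy stays unpredictable when we are given a little side information. The side information may depend on the future of the sequence in any way.

\begin{lemma}\label{l.side}
Let $X$ be a random 0-1 sequence and $J$ a finite interval with $\Delta(X_J\mid X_{<J})\leq D$, where $X_{<J}$ denotes all digits before $J$. Let $Y$ be a random variable with at most $e^D$ values. Let $I$ be a set of integers $s$ with $(s,s+k]\subseteq J$, and put $\Delta_s=\Delta(X_{(s,s+k]}\mid X_{\leq s},Y)$. Then
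\[
\sum_{s\in I}\Delta_s\leq2kD\qquad\text{and}\qquad\sum_{s\in I}\sqrt{2\Delta_s}\leq2\sqrt{kD\abs I}.
\]
\end{lemma}

\begin{proof}
Conditioning on $Y$ lowers entropy by at most $H(Y)\leq D$. By the chain rule, the nonnegative numbers $\Delta(X_i\mid X_{<i},Y)$, $i\in J$, therefore sum to at most $2D$. Each $\Delta_s$ is the sum of $k$ consecutive such numbers, and each number is used at most $k$ times. The second bound follows by Cauchy--Schwarz.
\end{proof}

\section{The threshold in the binary sequence game}

\subsection{Identical blocks can be kept this far apart}\label{s.lower}
The lower bound in Theorem \ref{t.c} follows by letting $\gamma\to0$ in the next proposition.

\begin{prop}\label{p.win}
Fix $0<\gamma<\frac12$. Put $a=4(1-2\gamma)\eta^2$ and $c=pa\beta^{-t/p}$. For small $\ep$, Player 1 can force a $(c,0)$-separated sequence.
\end{prop}

As in \cite{pegden}, we fix a strategy for Player 2 and show that it does not win. We do this by comparing the numbers of good plays of different lengths, as in \cite{SW} and in Rosenfeld's solution of the square-free game \cite{ann}. The new part is a Lindeberg-type replacement of the constraints, one block length at a time, by smooth penalties. Jensen's inequality then finishes the proof, in a role like the one it has in counting colorings of sparse graphs \cite{HP}.

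\begin{proof}
Let $f(m)=a\beta^m$, and fix a deterministic strategy for Player 2, defined on all histories. A word $y$ of $T$ moves by Player 1 determines a play $x$ of length $pT$. We consider two kinds of \emph{violation}:
\begin{enumerate}
\item[(i)] two identical blocks of $y$, of length $m$, at distance $d\leq f(m)$;
\item[(ii)] two identical blocks of $x$, of length $n$, at distance $d\leq pf(m)$, where $m=\flr{n/p}$ and $p\nmid d$.
\end{enumerate}
In both cases we call $m$ the \emph{level} of the violation. Since $pf(0)<1$, we have $m\geq1$. Call $y$ \emph{good} if there is no violation. Then $x$ is $(c,0)$-separated: we have $c\beta^{n/p}\leq pf(\flr{n/p})$, and identical blocks of $x$ at a distance $d$ divisible by $p$ contain identical blocks of $y$ of length $\flr{n/p}$ at distance $d/p$.

Let $Z_T$ be the number of good words of length $T$, so $Z_0=1$. It suffices to show that $Z_T>0$ for all $T$. For then Player 2 has no winning strategy in any finite version of the game, so Player 1 has one, and K\"onig's Lemma gives him a winning strategy in the infinite game (see \cite[Section 4.1]{pegden}).

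Suppose instead that $Z_T=0$ for all large $T$. Put
\[
\theta=(1-\gamma)\eta,\qquad\lambda=2e^{-\theta},\qquad b=\gamma^{-3}+\gamma^{-1},\qquad\ell=\clg{b/\eta},
\]
and choose $T$ to maximize $Z_T\lambda^{-T}$. For $0\leq k\leq T$, let $\qq_k$ be the law of a random word $y$ of length $T+\ell$ whose first $T-k$ digits form a uniformly random good word, and whose other digits are independent fair coin flips. Let $\qq_k=\qq_T$ for $k>T$, and let $\pp=\qq_0$. Expectations are under $\pp$ unless marked otherwise. By the choice of $T$,
\begin{equation}\label{e.goal}
\pp(y\text{ is good})=\frac{Z_{T+\ell}}{2^\ell Z_T}\leq e^{-\theta\ell}\leq e^{-(1-\gamma)b}.
\end{equation}
We will contradict this inequality.

The choice of $T$ also gives $Z_{T-k}\leq\lambda^{-k}Z_T$ for $k\leq T$, and hence
\begin{equation}\label{e.dom}
\pp\leq e^{\theta k}\,\qq_k\qquad\text{for all }k\geq0.
\end{equation}
Under $\pp$, the later block of any violation ends in a round $i\in(T,T+\ell]$. A specified violation of level $m$ forces each of $y_{i-m+1},\dots,y_i$ to take a value determined by the earlier digits of $y$. So \eqref{e.dom} with $k=m$ gives
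\begin{equation}\label{e.crude}
\pp(\text{a specified violation of level $m$ occurs})\leq\lambda^{-m}.
\end{equation}

Fix a constant $A$ with $9p^3b\,e^{-\gamma A}/\gamma\leq e^{-b}$, and put
\[
R=\flr{A/\eta},\qquad\mmm=[L,R],\qquad\qq=\qq_R.
\]
Then $\pp\leq e^A\qq$. For $m\in\mmm$ we have $f(m)=\Theta(\eta^22^m)$, so $f(m-1)$ exceeds every fixed power of $1/\eta$.

Finally, under $\qq$ we have
\begin{equation}\label{e.ent}
\Delta(y_J\mid y_{<J})\leq\eta k\qquad\text{for }k\geq R\text{ and }J=(\max(T-k,0),T+\ell].
\end{equation}
This is trivial if $T\leq R$. Otherwise we may assume $k\leq T$, and it follows from the two bounds
\begin{align*}
H(y)&=\ln Z_{T-R}+(R+\ell)\ln2\geq\ln Z_T+\ell\ln2,\\
H(y_{\leq T-k})&\leq\ln Z_{T-k}\leq\ln Z_T-k\ln\lambda.
\end{align*}
For $m\in\mmm$ we will use \eqref{e.ent} with $k=\clg{2f(m)}$. It lets us apply Lemma \ref{l.side} under $\qq$, with $D=O(\eta f(m))$, to blocks of $y$ after position $T-2f(m)$ and to any $Y$ with at most $e^{\eta f(m)}$ values.

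\step{Step 1: Levels outside $\mmm$.}
There are at most $2p^3\ell f(m)$ possible violations of level $m$, and $f(m)\lambda^{-m}=ae^{-\gamma\eta m}$. By \eqref{e.crude}, the probability of a violation with level outside $\mmm$ is at most
\begin{equation}\label{e.out}
2p^3\ell a\Bigl(L+\frac{e^{-\gamma A}}{1-e^{-\gamma\eta}}\Bigr)\leq e^{-b}+o(1).
\end{equation}

\step{Step 2: Violations of type (ii).}
We show that the probability of such a violation with level in $\mmm$ is $o(1)$. There are $O(\eta^{-2})$ choices for the interval $(z,z+n]$ occupied by the later block. So it is enough to bound the $\qq$-probability by $o(\eta^2)$ for each choice.

Suppose Player 1 makes $i_0$ moves up to position $z$, so $i_0\geq T-R$. Call the first $pK$ digits of a block its \emph{opening}. Given $y_{\leq i_0}$, the opening of the later block lies in a set $\ttt$ of $2^K$ words, one for each choice of Player 1's next $K$ moves. Two words of $\ttt$ first differ at an offset where Player 1 moves in the later block.

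For $d\geq pK$ with $p\nmid d$, let $O_d$ be the event that the block $d$ places earlier has its opening in $\ttt$. This event is determined by $y_{\leq i_0}$, so the two blocks are identical with $\qq$-probability at most $2^{-m}\qq(O_d)$.

Let $y_{(s,s+K]}$ be Player 1's moves in the opening of the earlier block. Given $y_{\leq s}$ and $\ttt$, at most one value of $y_{(s,s+K]}$ puts this opening in $\ttt$. Indeed, two different values give openings which first differ at an offset where Player 1 moves in the earlier block, and this offset belongs to Player 2 in the later block because $p\nmid d$.

The variable $Y=\ttt$ has at most $2^{pK2^K}\leq e^{\eta f(m)}$ values, and each $s$ arises from at most $p$ values of $d$. Lemmas \ref{l.test}(a) and \ref{l.side} give
\[
\sum_d\qq(O_d)=O\bigl(f(m)(2^{-K}+\sqrt{K\eta})\bigr)=o(f(m)).
\]
Each distance $d<pK$ contributes probability at most $2^{-m}$. The total is therefore $2^{-m}(pK+o(f(m)))=o(\eta^2)$, as required.

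\step{Step 3: Collisions.}
If there is a violation of type (i), take one whose later block ends as early as possible. Say its blocks end at $s$ and $i=s+d$. Shortening the blocks from the left, we may assume $f(m-1)<d\leq f(m)$. By the minimality of $i$, either $s=m$ or $y_{s-m}\neq y_{i-m}$. Step 1 covers $m\notin\mmm$. For $m\in\mmm$ define
\[
I_m=\{s>m:\ T-f(m)+K\leq s<T-f(m-1)\},\qquad\text{so that}\quad\abs{I_m}\leq f(m)/2.
\]
For given $i$ and $m$, at most $K+\ell+1$ of the possible values of $s$ lie outside $I_m$. By \eqref{e.crude}, the cases where $s\notin I_m$ or $i<T+K$ have total probability at most
\[
\ell(K+\ell+1)\sum_{m\geq L}\lambda^{-m}+K\sum_{m\geq1}ae^{-\gamma\eta m}=o(1).
\]
From now on $i$ ranges over $[T+K,T+\ell]$.

Fix $m\in\mmm$ and put $r=m+1-K$. For $s\in I_m$, let $u_s=y_{(s-K,s]}$, and let the \emph{stem} $v_s\in\{0,1\}^r$ be the word $y_{[s-m,s-K]}$ with its first digit flipped. Call $(i,s)$ a \emph{collision} of level $m$ if
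\[
y_{[i-m,i-K]}=v_s\qquad\text{and}\qquad y_{(i-K,i]}=u_s.
\]
Let $C_m$ be the number of collisions of level $m$. The remaining cases of our violation are collisions, so Steps 1--3 give
\begin{equation}\label{e.red}
\pp(y\text{ is good})\geq\pp(C_m=0\text{ for all }m\in\mmm)-e^{-b}-o(1).
\end{equation}
We compare $C_m$ with a smoothed count, which ignores the last $K$ digits:
\[
\nu_m(v)=\abs{\{s\in I_m:v_s=v\}},\qquad\Lambda_m=2^{-K}\sum_i\nu_m(y_{[i-m,i-K]}).
\]
All of $I_m$ lies before position $T-R$, and all the words $y_{[i-m,i]}$ lie after it. If $T\leq R$ then every $I_m$ is empty and $C_m=\Lambda_m=0$, so in Step 4 we may assume $T>R$.

\step{Step 4: Replacing $C_m$ by $\Lambda_m$.}
We claim that
\begin{equation}\label{e.swap}
\pp(C_m=0\text{ for all }m\in\mmm)\geq\ee\exp\Bigl(-\sum_{m\in\mmm}\Lambda_m\Bigr)-o(1).
\end{equation}
With all indices in $\mmm$, put
\[
G_m=\prod_{m'>m}\mathbf 1[C_{m'}=0]\prod_{m'<m}e^{-\Lambda_{m'}}\in[0,1].
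\]
By telescoping, $\prod_m\mathbf 1[C_m=0]-\prod_me^{-\Lambda_m}=\sum_mG_m(\mathbf 1[C_m=0]-e^{-\Lambda_m})$. Moreover
\[
\mathbf 1[C_m=0]-e^{-\Lambda_m}\geq\Lambda_m-C_m-\min(\Lambda_m,\Lambda_m^2).
\]
Since $\abs\mmm=O(1/\eta)$, it suffices to prove that
\begin{equation}\label{e.two}
\ee\,G_m(C_m-\Lambda_m)=o(\eta)\qquad\text{and}\qquad\ee\min(\Lambda_m,\Lambda_m^2)=o(\eta).
\end{equation}

For the first estimate, fix $i$. We show that its contribution is $o(\eta^2)$. The variable $G_m$ is a function of three things: the digits $y_{\leq T-f(m)}$, the tables $\nu_{m'}$ for $m'<m$, and the digits after $T-R$. Let $g_w(u)$ be the average of $G_m$ over the digits after $i$, when we set $y_{(T-R,i-K]}=w$ and $y_{(i-K,i]}=u$. Each function $g_w$ is determined by $y_{\leq T-f(m)}$ and those tables.

Write $w=w'v$, where $v$ has length $r$. The digits after $i-K\geq T$ are fair coin flips under $\pp$. Hence, conditionally on $y_{\leq i-K}$, the expected contribution of $i$ is $2^{-K}\Psi(y_{(T-R,i-K]})$, where
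\[
\Psi(w'v)=\sum_{s\in I_m:\,v_s=v}\bigl(g_{w'v}(u_s)-\bar g_{w'v}\bigr).
\]
We take absolute values and pass to $\qq$, at the cost of a factor $e^A$. Under $\qq$ the word $y_{(T-R,i-K]}$ is uniform and independent of $y_{\leq T-R}$, which determines the function $\Psi$. So the contribution of $i$ is at most
\begin{equation}\label{e.contr}
e^A\,2^{-K-r}\max_{w'}\,\ee_\qq\sum_v\abs{\Psi(w'v)}
\end{equation}
in absolute value.

Fix $w'$, and let $\chi(v)\in\{-1,1\}$ be the sign of $\Psi(w'v)$. Then
\[
\sum_v\abs{\Psi(w'v)}=\sum_{s\in I_m}\chi(v_s)\bigl(g_{w'v_s}(u_s)-\bar g_{w'v_s}\bigr).
\]
Let $Y$ consist of $\chi$ and the tables $\nu_{m'}$, $m'<m$. The logarithm of its number of values is $O(R\,2^{m-K})=O(\eta^2f(m))$. Since $s-K\geq T-f(m)$ for $s\in I_m$, the function $\chi(v_s)g_{w'v_s}$ is determined by $Y$ and $y_{\leq s-K}$. By Lemmas \ref{l.test}(a) and \ref{l.side}, the last sum has $\qq$-expectation $O(f(m)\sqrt{K\eta})$. As $2^{-K-r}f(m)=O(\eta^2)$, the quantity \eqref{e.contr} is $o(\eta^2)$.

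For the second estimate in \eqref{e.two}, call $v$ \emph{heavy} if $\nu_m(v)>\eta^{-1/4}2^{-r}f(m)$. At most $\eta^{1/4}2^r$ words are heavy. Let $Y$ be the set of heavy words, which has at most $2^{2^r}\leq e^{\eta f(m)}$ values. Lemmas \ref{l.test}(b) and \ref{l.side}, applied to the blocks $y_{[s-m,s-K]}$, give
\[
\ee_\qq\abs{\{s\in I_m:v_s\text{ is heavy}\}}=O\Bigl(\frac{r\eta f(m)+f(m)}{\ln(1/\eta)}\Bigr)=o(f(m)).
\]
Write $\Lambda_m=\Lambda'+\Lambda''$, where $\Lambda''$ is the contribution of the heavy words. Then
\[
\Lambda'\leq\ell\,2^{-K-r}\eta^{-1/4}f(m)=O(\eta^{3/4}),\qquad\ee\Lambda''\leq e^A\ell\,2^{-K-r}\,o(f(m))=o(\eta).
\]
The function $\min(z,z^2)$ is 2-Lipschitz for $z\geq0$, so $\min(\Lambda_m,\Lambda_m^2)\leq(\Lambda')^2+2\Lambda''$. This proves \eqref{e.two}, and with it \eqref{e.swap}.

\step{Step 5: Jensen's inequality.}
Let $s\in I_m$. If $i>T+m$, then $\pp(y_{[i-m,i-K]}=v_s)=2^{-r}$. For the at most $m$ other values of $i$, this probability is at most $e^{\theta m}2^{-r}$, by \eqref{e.dom} with $k=m$. Therefore
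\[
\ee\Lambda_m\leq\frac{f(m)}2\,2^{-m-1}\bigl(\ell+me^{\theta m}\bigr)=\frac a4\bigl(\ell e^{-\eta m}+me^{-\gamma\eta m}\bigr).
\]
Summing over $m$ and using the definition of $b$,
\[
\sum_{m\in\mmm}\ee\Lambda_m\leq\frac a4\Bigl(\frac\ell\eta+\frac1{\gamma^2\eta^2}\Bigr)\leq(1-2\gamma)b+\gamma^{-2}+o(1)=(1-\gamma)b-1+o(1).
\]
Now \eqref{e.red}, \eqref{e.swap} and Jensen's inequality give
\[
\pp(y\text{ is good})\geq e^{1-(1-\gamma)b}-e^{-b}-o(1)\geq(e-1-o(1))\,e^{-(1-\gamma)b}.
\]
This contradicts \eqref{e.goal}.
\end{proof}

\subsection{Identical blocks cannot be kept further apart}\label{s.upper}
The converse is a statement about a single sequence.

\begin{prop}\label{p.lose}
Fix $\gamma>0$, and let $\ep$ be small. Suppose $1\leq M\leq\eta^{-5/4}$ and $ae^{-\eta M}\geq(4+\gamma)\eta^2$. Then every infinite 0-1 sequence contains two identical blocks of some length $m\geq M$ at distance at most $a\beta^m$.
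\end{prop}

\begin{proof}[Proof of Theorems \ref{t.c} and \ref{t.N}, given Proposition \ref{p.lose}]
Suppose Player 1 can force a $(c,N)$-separated sequence, and let Player 2 always play 0. Consider the sequence of Player 1's moves after his first. Identical blocks of length $m$ at distance $d$ in this sequence extend, by the surrounding zeros, to identical blocks of length $pm+t$ at distance $pd$ in the play. So $d>a\beta^m$ whenever $m\geq M$, where $a=c\beta^{t/p}/p$ and $M=N/p+1$. If $M\leq\eta^{-5/4}$, the proposition gives
\[
c\,e^{-\eta N/p}\leq(\kappa_t+o(1))\,\ep^2.
\]
Taking $N=0$ gives the upper bound in Theorem \ref{t.c}. Taking $c=1$ gives the lower bound in Theorem \ref{t.N}, which is trivial if $M>\eta^{-5/4}$. The other two bounds are Proposition \ref{p.win} and Theorem \ref{t.explicit}.
\end{proof}

The idea of the proof is that each near repetition forbids some continuations of the sequence. We must show that near repetitions are at least as frequent as in a random sequence, and that they mostly forbid different continuations. For the first point we pigeonhole entropy over scales, in the spirit of the entropy decrement argument of \cite{tao}. For the second we use Lemma \ref{l.side}.

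\begin{proof}[Proof of Proposition \ref{p.lose}]
Suppose some sequence has no such pair of blocks. Decreasing $a$, we may assume $ae^{-\eta M}=(4+\gamma)\eta^2$. Put $f(m)=a\beta^m$. Fix a large constant $A$ and a small power of two $\xi$ such that
\begin{equation}\label{e.const}
(\tfrac14-2\xi)(4+\gamma)(1-e^{-A})>1.
\end{equation}
Put $R=\flr{M+A/\eta}=O(\eta^{-5/4})$ and $\mmm=[M+3L,R]$. For $m\in\mmm$ the number $\delta_m=f(m)2^{-m}$ is $\Theta(\eta^2)$, so $f(m-1)$ exceeds every fixed power of $1/\eta$. Also
\begin{equation}\label{e.sum}
\sum_{m\in\mmm}\delta_m=(4+\gamma)(1-e^{-A}+o(1))\,\eta.
\end{equation}

By compactness, the two-sided sequences with no such pair of blocks form a nonempty subshift. Each of them has at least $f(m)$ different blocks of length $m$ for all $m\geq M$, so the topological entropy is at least $\ln\beta$. Every subshift carries an invariant measure whose entropy equals the topological entropy \cite[Chapter 8]{walters}. Thus there is a stationary random sequence $X$ in the subshift with $H(X_1\mid X_{\leq0})\geq\ln2-\eta$. Equivalently,
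\begin{equation}\label{e.stat}
\Delta(X_J\mid X_{<J})\leq\eta\abs J\qquad\text{for every finite interval }J.
\end{equation}
Write $B_n(i)=X_{(i-n,i]}$, and write $\mu$ for the uniform probability measure on $\{0,1\}^L$.

\step{Step 1: Forbidden continuations.}
Let $m\in\mmm$, $f(m-1)<d\leq f(m)$ and $K\leq j<L$. Note that $d$ determines $m$. Call $(d,j)$ \emph{active at $i$} if $B_{m-j}(i)=B_{m-j}(i-d)$. For $u\in\{0,1\}^L$, let $S_j(u)$ be the set of words of length $L$ which first differ from $u$ in place $j+1$, so that $\mu(S_j(u))=2^{-j-1}$. Put
\[
S(i,d,j)=S_j\bigl(X_{(i-d,i-d+L]}\bigr),
\]
and let $F(i)$ be the union of these sets over all $(d,j)$ active at $i$.

The set $F(i)$ is determined by $X_{\leq i}$. It cannot contain $X_{(i,i+L]}$, since that would complete two identical blocks of length $m$ at distance $d\leq f(m)$. Hence
\begin{equation}\label{e.F}
\ee\,\mu(F(i))\leq\ee\bigl[-\ln(1-\mu(F(i)))\bigr]\leq\Delta(X_{(i,i+L]}\mid X_{\leq i})\leq L\eta.
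\end{equation}

To account for overlaps, let $F(i,d)$ be the union of the sets $S(i,d',j')$ over the pairs active at $i$ with $d'>d+L$. Call a position $s$ \emph{periodic} if $B_L(s)=B_L(s-k)$ for some $1\leq k\leq L$. Given $X_{\leq s-L}$, at most $L$ values of $B_L(s)$ make $s$ periodic. So by Lemma \ref{l.test}(a), $s$ is periodic with probability at most $L2^{-L}+\sqrt{2L\eta}=o(1)$.

For $(d,j)$ active at $i$ and $s=i-d$, put $\rho(i,s,j)=1$ if $s$ is periodic. Otherwise let $\rho(i,s,j)$ be the fraction of $S(i,d,j)$ which lies in $F(i,d)$. If $(d,j)$ and $(d',j')$ are both active at $i$ and $d<d'\leq d+L$, then $B_L(i-d)=B_L(i)=B_L(i-d')$, so $i-d$ is periodic. Also, the sets $S(i,d,j)$ with the same $d$ are disjoint. It follows that the sets $S(i,d,j)\setminus F(i,d)$, for active pairs with $i-d$ not periodic, are pairwise disjoint. Thus
\begin{equation}\label{e.disj}
\mu(F(i))\geq\sum_{(d,j)\text{ active at }i}2^{-j-1}\bigl(1-\rho(i,i-d,j)\bigr).
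\end{equation}

\step{Step 2: Most scales are regular.}
Let $W_m$ be the power of two in $(\xi f(m)/2,\xi f(m)]$. Given $(m,j)$, write
\[
n=m-j,\qquad W=W_m,\qquad J=(0,W],\qquad I_k=J-kW\quad(0\leq k<2/\xi).
\]
For an interval $I$, let $\pi_I$ be the empirical distribution of the words $B_n(s)$, $s\in I$. Since $j\geq K$, we have
\begin{equation}\label{e.sparse}
2^nR=O(2^m\eta^{15/4})=o(\eta W).
\end{equation}
We claim that all but $o(L/\eta)$ pairs $(m,j)$ are \emph{regular}, in the sense that
\begin{equation}\label{e.reg}
\ee\norm{\pi_{I_k}-\pi_J}=O(\eta^{1/16})\qquad\text{for all }0\leq k<2/\xi.
\end{equation}

Fix $n$, and let $h(V)=\ee H(\pi_{(0,V]})$, where $H(\pi)$ is the entropy of a distribution $\pi$. By stationarity and concavity, $h$ is nondecreasing along powers of two. Clearly $h\leq n\ln2$. For a lower bound on $h(W)$, take $Y=\pi_J$. It has at most $(W+1)^{2^n}\leq e^{\eta W}$ values, by \eqref{e.sparse}. If $s$ is chosen uniformly from $J$, independently of $X$, then the law of $B_n(s)$ given $Y$ is $\pi_J$. Conditioning further, and applying Lemma \ref{l.side} with $D=2\eta W$, we get
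\[
h(W)\geq\frac1W\sum_{s\in J}H\bigl(B_n(s)\mid X_{\leq s-n},Y\bigr)\geq n\ln2-4n\eta.
\]
Each power of two equals $W_m$ for at most two values of $m$. So, for our fixed $n$, the increments $h(2W_m/\xi)-h(W_m)$ have sum $O(n\eta)=O(\eta^{-1/4})$ over the relevant $m$. At most $O(\eta^{-3/8})$ of them exceed $\eta^{1/8}$. There are $O(1/\eta)$ values of $n$, so this excludes $O(\eta^{-11/8})=o(L/\eta)$ pairs in all.

The increment $h(2W/\xi)-h(W)$ is the average over $k$ of the expected relative entropy of $\pi_{I_k}$ with respect to $\pi_{I^*}$, where $I^*=\bigcup_kI_k$. There are only $2/\xi=O(1)$ values of $k$, and $I_0=J$. For the pairs not excluded, Pinsker's inequality and the triangle inequality therefore give \eqref{e.reg}.

\step{Step 3: Counting near repetitions.}
Let $(m,j)$ be regular, and let $I=I_k$, where
\begin{equation}\label{e.k}
(k-1)W\geq f(m-1)\qquad\text{and}\qquad(k+1)W\leq f(m).
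\end{equation}
Then $k<2/\xi$, and $f(m-1)<i-s\leq f(m)$ for all $i\in J$ and $s\in I$. We claim that
\begin{equation}\label{e.pairs}
\ee\sum_{\substack{i\in J,\ s\in I\\B_n(i)=B_n(s)}}\bigl(1-\rho(i,s,j)\bigr)\geq(1-o(1))\,W^22^{-n}.
\end{equation}

Let $\rho^*(s)$ be the average of $\rho(i,s,j)$ over the $i\in J$ with $B_n(i)=B_n(s)$, or 0 if there are none. Put $\phi(w)=\min(2^n\pi_J(w),2)$. The sum in \eqref{e.pairs} is
\[
\sum_{s\in I}W\pi_J(B_n(s))\,(1-\rho^*(s))\geq W^22^{-n}\Bigl(\sum_w\pi_I(w)\phi(w)-\frac2W\sum_{s\in I}\rho^*(s)\Bigr).
\]
Since $\min(z,2)\geq2-1/z$ for $z>0$, we have $\sum_w\pi_J(w)\phi(w)\geq1$. By \eqref{e.reg}, it follows that $\ee\sum_w\pi_I(w)\phi(w)\geq1-o(1)$. It remains to show that $\ee\sum_{s\in I}\rho^*(s)=o(W)$.

For each word $w$ with $\pi_J(w)>0$, choose $i(w)$ uniformly at random among the $i\in J$ with $B_n(i)=w$. Let $Y$ record these words $w$, together with $i(w)$ and $B_R(i(w))$ for each of them. By \eqref{e.sparse}, $Y$ has at most $(W2^R+1)^{2^n}\leq e^{\eta W}$ values. In what follows, any term involving an undefined $i(w)$ is taken to be 0.

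Fix $s\in I$, and put $i=i(B_n(s))$. The set $F(i,i-s)$ is determined by $X_{\leq s}$ and $Y$, because its definition involves only $i$, $B_R(i)$ and digits before $s$. Let $g_s(u)$ be the fraction of $S_j(u)$ which lies in this set. Then $\bar g_s=\mu(F(i,i-s))\leq\mu(F(i))$, and
\[
\ee\rho^*(s)\leq\pp(s\text{ is periodic})+\ee\,g_s\bigl(X_{(s,s+L]}\bigr).
\]
Lemmas \ref{l.test}(a) and \ref{l.side}, with $D=2\eta W$, now give
\[
\frac1W\,\ee\sum_{s\in I}\rho^*(s)\leq o(1)+O(\sqrt{L\eta})+\ee\sum_w\pi_I(w)\,\mu\bigl(F(i(w))\bigr).
\]
By \eqref{e.reg}, replacing $\pi_I$ by $\pi_J$ changes the last term by $o(1)$. It then becomes $\frac1W\sum_{i\in J}\ee\,\mu(F(i))$, which is at most $L\eta=o(1)$ by \eqref{e.F}. This proves \eqref{e.pairs}.

\step{Step 4: Summing over levels.}
Take expectations in \eqref{e.disj}, and group the terms by $(m,j)$. By stationarity, we may average the terms in each group over $i\in J=(0,W_m]$. The number of $k$ satisfying \eqref{e.k} is at least
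\[
\frac{f(m)-f(m-1)}W-3\geq\Bigl(\frac12-4\xi\Bigr)\frac{f(m)}W.
\]
So by \eqref{e.pairs}, each regular pair $(m,j)$ contributes at least
\[
2^{-j-1}\cdot\frac1W\cdot\Bigl(\frac12-4\xi\Bigr)\frac{f(m)}W\cdot(1-o(1))\,W^22^{-(m-j)}=\Bigl(\frac14-2\xi-o(1)\Bigr)\delta_m.
\]
There are $L-K=(1-o(1))L$ values of $j$, and omitting the irregular pairs loses only $o(L/\eta)\cdot O(\eta^2)=o(L\eta)$. By \eqref{e.sum},
\[
\ee\,\mu(F(0))\geq\bigl((\tfrac14-2\xi)(4+\gamma)(1-e^{-A})-o(1)\bigr)L\eta.
\]
In view of \eqref{e.const}, this contradicts \eqref{e.F}.
\end{proof}

\section{Further Questions}
Theorem \ref{t.N} determines the leading term of $N_t(\ep)$, but we have not determined the next one.

\begin{q}
Is $N_t(\ep)=(t+1)\,\ep^{-1}\bigl(4\ln(1/\ep)-2\ln\kappa_t+o(1)\bigr)$?
\end{q}

The heuristic of Section \ref{s.easy} suggests that it is. The proof of Proposition \ref{p.win} does not reach this case: the relevant blocks have length of order $\ep^{-1}\ln(1/\ep)$, so the factor lost in \eqref{e.dom} is a power of $1/\ep$ rather than a constant.

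Theorem \ref{t.explicit} falls short of the threshold by a constant factor, while the strategy of Proposition \ref{p.win} comes from compactness.

\begin{q}
Can Player 1 force a $((\kappa_t-o(1))\ep^2,0)$-separated sequence with a strategy which runs in polynomial time?
\end{q}

\end{document}
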